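\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\DeclareMathOperator{\tr}{tr}

\title[Weak subsolutions without auxiliary equations]
{Weak subsolutions to complex Monge--Amp\`ere equations:\\
a proof without auxiliary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedj, Lu and Zeriahi proved that the pluripotential, mollified and
distributional interpretations of $(dd^cu)^n\ge f\,dV$ agree when $u$ is
bounded and plurisubharmonic and $0\le f\in L^1$. We give a short proof that
solves no equation and uses no stability estimate and no viscosity theory.
The hard implication follows by comparing $u$ with its own mollification
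near a Lebesgue point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a domain and let $dV$ be Lebesgue measure.
Normalize $dd^c$ so that $(dd^cv)^n=\det(v_{j\bar k})\,dV$ for smooth $v$,
where $v_{j\bar k}=\partial^2v/\partial z_j\partial\bar z_k$. Let $\Hc$ be
the set of positive definite Hermitian matrices $H=(h_{jk})$ with
$\det H=1$, and put
\[
 \Delta_Hv=\frac1n\sum_{j,k}h_{jk}\,v_{j\bar k},\qquad \Delta=\Delta_I .
\]
Thus $\Delta|z|^2=1$. Fix a smooth radial function $\chi\ge0$ of integral
$1$ with compact support in the unit ball. Put
$\chi_\e(z)=\e^{-2n}\chi(z/\e)$ and $u_\e=u*\chi_\e$, defined on
$\Omega_\e=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>\e\}$.
If $u$ is plurisubharmonic (psh), then $u_\e$ is smooth and psh, and
$u_\e\downarrow u$ as $\e\downarrow0$.

\begin{theorem}[Guedj--Lu--Zeriahi \cite{GLZ}]
Let $u$ be a locally bounded psh function on $\Omega$ and let
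$0\le f\in L^1_{\rm loc}(\Omega)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(dd^cu)^n\ge f\,dV$ in the pluripotential sense;
\item[(ii)] $(dd^cu_\e)^n\ge(f^{1/n}*\chi_\e)^n\,dV$ pointwise on
$\Omega_\e$, for all $\e>0$;
\item[(iii)] $\Delta_Hu\ge f^{1/n}$ in the sense of distributions, for all
$H\in\Hc$.
\end{enumerate}
\end{theorem}

\subsection*{Earlier proofs}
The difficulty is to get from (i) to the other conditions. For continuous
$f$ this is due to Eyssidieux, Guedj and Zeriahi \cite{EGZ}; see
\cite{BT76,Bl} for earlier results. For integrable $f$, I know of two
routes. Both approximate $u$ by solutions of auxiliary Monge--Amp\`ere
equations.

The first is that of \cite{GLZ}. It proves an existence theorem in a
Cegrell class and uses it to solve
\[
 (dd^c\psi)^n=e^{j(\psi-u)}\bigl(f_k\,dV+\delta\,(dd^cu)^n\bigr),
\]
where the $f_k$ are continuous approximations of a truncation of $f$. It
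then applies \cite{EGZ} to $\psi$ and passes to the limit in $k$, $j$ and
$\delta$, using the $L^2$--$L^\infty$ estimate for the Dirichlet problem.

The second, also noted in \cite{GLZ}, reads (i)$\Rightarrow$(iii) as a
special case of Ko\l odziej's mixed Monge--Amp\`ere inequality
\cite[Lemma 1.2]{Kol}. The work then lies in that inequality, whose proof
uses smooth solutions of the Dirichlet problem and their stability. Dinew's
generalization \cite{Din} starts from Ko\l odziej's inequality. The proofs
of mixed inequalities by Dinew--Lu \cite{DL} and, recently, Sun \cite{Sun}
solve auxiliary equations on compact manifolds.

\subsection*{What is new}
The contribution of this note is a direct proof of (i)$\Rightarrow$(iii).
It consists of one application of the comparison principle, to $u$ and the
explicit smooth function
\[
 v=u_{\delta r}+\delta\,(|z|^2-r^2).
\]
The comparison principle bounds the integral of $f$ over the set $\{v<u\}$.
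When $f$ is only integrable, such a bound says nothing about $f(0)$ if the
set is too small. For our choice of $v$, the set lies in the ball of radius
$r$ and fills a fixed proportion of it, so Lebesgue's differentiation
theorem applies.

No existence, regularity or stability theorem for the Monge--Amp\`ere
equation is used, nor is the case of continuous $f$. Even the comparison
principle can be replaced by one integration by parts
(\S\ref{sec:stokes}). The only input from pluripotential theory is then the
Bedford--Taylor convergence theorem, which the easy implication
(ii)$\Rightarrow$(i) needs in any case.

\subsection*{Related ideas}
Chaudhuri and Trudinger \cite{CT} computed the absolutely continuous part
of the real $k$-Hessian measure, for $k>n/2$, by differentiating at almost
every point. They rely on pointwise twice differentiability almost
everywhere, which bounded psh functions need not have. Fu, Li, Zhang and
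Zhang \cite{FLZZ} obtain a similar identity for the weak solutions that they
construct on compact K\"ahler manifolds. Dinew and Ko\l odziej \cite{DK}
compare a function with quadratically perturbed mollifications for another
purpose, the proof of a Liouville theorem.

\section{Standard facts}

Write $B_r$ for the open ball of radius $r$ about $0$, and $|E|$ for the
Lebesgue measure of a set $E$. We quote three textbook results.

\smallskip\noindent
\textbf{Monotone convergence} (\cite[\S2]{BT82},
\cite[Ch.~III, Theorem 3.7]{Dem}). If $u^j_0,\dots,u^j_n$ are psh and
decrease to locally bounded psh functions $u_0,\dots,u_n$, then
\[
 u_0^j\,dd^cu_1^j\wedge\dots\wedge dd^cu_n^j\longrightarrow
 u_0\,dd^cu_1\wedge\dots\wedge dd^cu_n\quad\text{weakly}.
\]

\smallskip\noindent
\textbf{Comparison principle} (\cite[Theorem 4.1]{BT82}). If $u,v$ are
bounded psh functions on a ball and $E=\{v<u\}$ is relatively compact in
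that ball, then $\int_E(dd^cu)^n\le\int_E(dd^cv)^n$.

\smallskip\noindent
\textbf{Lebesgue differentiation} (\cite[Ch.~7]{Rud}). Let $\mu$ be a
positive Radon measure whose absolutely continuous part is $g\,dV$. Then
almost every $x$ is a \emph{Lebesgue point} of $\mu$: the total variation
of $\mu-g(x)\,dV$ on $x+B_r$ is $o(r^{2n})$ as $r\to0$.

\smallskip
We also need two well-known elementary lemmas, which we prove. The first
goes back to Gaveau \cite{Gav}. The second is familiar from the study of
H\"older regularity; see for example \cite{GKZ}.

\begin{lemma}\label{lem:det}
If $v$ is smooth and psh, then
$\det(v_{j\bar k})^{1/n}=\inf_{H\in\Hc}\Delta_Hv$ at every point.
\end{lemma}

\begin{proof}
Let $Q\ge0$ be the transpose of $(v_{j\bar k})$, so that
$\Delta_Hv=\frac1n\tr(HQ)$. The arithmetic--geometric mean inequality for
the eigenvalues of $H^{1/2}QH^{1/2}$ gives $\Delta_Hv\ge(\det Q)^{1/n}$. For
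$t>0$, the choice $H=\det(Q+tI)^{1/n}(Q+tI)^{-1}$ gives
$\Delta_Hv\le\det(Q+tI)^{1/n}$. Let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $u$ be locally bounded and psh on $\Omega$, and let $\mu$ be the
positive measure $\Delta u$. If $B_{2r}\Subset\Omega$ and $0<\e<r$, then
\[
 \int_{B_r}(u_\e-u)\,dV\le\e^2\mu(B_{2r}).
\]
\end{lemma}

\begin{proof}
First let $u$ be smooth, and let $M_s(z)$ be its mean over the sphere of
radius $s\le\e$ about $z$. The divergence theorem gives
$\partial_sM_s(z)=2s\,\mu(z+B_s)/|B_s|$. By Fubini's theorem,
$\int_{B_r}\partial_sM_s\,dV\le2s\,\mu(B_{r+\e})$, and hence
$\int_{B_r}(M_s-u)\,dV\le\e^2\mu(B_{r+\e})$. Since $u_\e$ is an average of
the $M_s$, the same bound holds for $u_\e-u$. In general, apply this to
$u_\eta$ with $0<\eta<r-\e$, note that
$\int_{B_{r+\e}}\Delta u_\eta\,dV\le\mu(B_{2r})$, and let $\eta\to0$.
\end{proof}

\section{Proof of the theorem}

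\noindent\textbf{(i)$\Rightarrow$(iii).}
The substitution $z=H^{1/2}\zeta$ has Jacobian $1$, so it preserves (i), and
it turns $\Delta_H$ into $\Delta$. We may therefore take $H=I$. Let $g\,dV$
be the absolutely continuous part of $\mu=\Delta u$. Since $\mu\ge g\,dV$,
it suffices to prove $f\le g^n$ at each common Lebesgue point of $f\,dV$ and
$\mu$. Translate such a point to $0$ and put $a=g(0)$. Then
\begin{equation}\label{eq:leb}
 \int_{B_r}|f-f(0)|\,dV=o(r^{2n}),\qquad
 |\mu-a\,dV|(B_{2r})=o(r^{2n}).
\end{equation}
Fix $\delta\in(0,1)$ so small that $c:=\frac1{n+1}-4^na\delta>0$. For $r$
with $B_{3r}\Subset\Omega$, set
\[
 \e=\delta r,\qquad v=u_\e+\delta(|z|^2-r^2),\qquad
 E=\{z\in B_{2r}:v(z)<u(z)\}.
\]
The function $v$ is smooth and psh near $\overline{B_{2r}}$. Below, $o(1)$
refers to $r\to0$ with $\delta$ fixed.

\smallskip
\emph{Step 1: $E$ lies in $B_r$ and fills a fixed proportion of it.}
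Since $u\le u_\e$, we have $u-v\le\delta(r^2-|z|^2)$. Hence $E\subset B_r$
and $u-v\le\delta r^2\mathbf 1_E$. The mean of $r^2-|z|^2$ over $B_r$ is
$r^2/(n+1)$, so Lemma~\ref{lem:mean} and \eqref{eq:leb} give
\begin{equation}\label{eq:size}
 |E|\ge\frac1{\delta r^2}\int_{B_r}(u-v)\,dV
 \ge\frac{|B_r|}{n+1}-\delta\,\mu(B_{2r})=(c+o(1))\,|B_r|.
\end{equation}

\smallskip
\emph{Step 2: $\Delta v$ is almost constant on $B_r$.}
We have $\Delta v=\mu*\chi_\e+\delta$. By \eqref{eq:leb},
\begin{equation}\label{eq:lap}
 \sup_{B_r}|\Delta v-a-\delta|
 \le\frac{\sup\chi}{(\delta r)^{2n}}\;|\mu-a\,dV|(B_{2r})=o(1).
\end{equation}

\smallskip
\emph{Step 3: comparison.}
Use in turn (i), the comparison principle on $B_{2r}$, Lemma~\ref{lem:det}
and \eqref{eq:lap}:
\begin{equation}\label{eq:comp}
 \int_Ef\,dV\le\int_E(dd^cu)^n\le\int_E(dd^cv)^n
 \le\int_E(\Delta v)^n\,dV\le(a+\delta+o(1))^n\,|E|.
\end{equation}
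Since $E\subset B_r$, division by $|E|$ yields
\[
 f(0)\le(a+\delta+o(1))^n+\frac1{|E|}\int_{B_r}|f-f(0)|\,dV.
\]
The last term tends to $0$ by \eqref{eq:leb} and \eqref{eq:size}. Letting
$r\to0$ and then $\delta\to0$ gives $f(0)\le a^n$, as required.

\medskip
\noindent\textbf{(iii)$\Rightarrow$(ii).}
Convolving with $\chi_\e$ gives $\Delta_Hu_\e\ge f^{1/n}*\chi_\e$ at every
point of $\Omega_\e$. Take the infimum over $H$ and use
Lemma~\ref{lem:det}.

\medskip
\noindent\textbf{(ii)$\Rightarrow$(i).}
Let $\e\to0$. By monotone convergence, $(dd^cu_\e)^n\to(dd^cu)^n$ weakly.
Also $f^{1/n}*\chi_\e\to f^{1/n}$ in $L^n_{\rm loc}$, so
$(f^{1/n}*\chi_\e)^n\to f$ in $L^1_{\rm loc}$. \qed

\medskip
The last two implications are argued as in \cite{GLZ}.

\section{Complements}

The proof above is complete and does not depend on this section.

\subsection{Doing without the comparison principle}\label{sec:stokes}
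Keep $\e$ and $v$ as above and work on $B_{2r}$. For $0<\eta<\e$ let
$w_\eta=\max(u_\eta,v)-v$. This function is Lipschitz, and it vanishes
outside $B_r$ because $u_\eta\le u_\e$. The smooth form
$T=\sum_{k=0}^{n-1}(dd^cu_\eta)^k\wedge(dd^cv)^{n-1-k}$ is closed and
positive, so
\[
 \int w_\eta\bigl[(dd^cu_\eta)^n-(dd^cv)^n\bigr]
 =\int w_\eta\,dd^c(u_\eta-v)\wedge T
 =-\int dw_\eta\wedge d^cw_\eta\wedge T\le0 .
\]
Let $\eta\downarrow0$. Monotone convergence gives
\[
 \int\theta\,(dd^cu)^n\le\int\theta\,(dd^cv)^n,\qquad\text{where }
 \theta=\frac{\max(u-v,0)}{\delta r^2}.
\]
We have $0\le\theta\le\mathbf 1_{B_r}$, and the second inequality in
\eqref{eq:size} shows that $\int\theta\,dV\ge(c+o(1))|B_r|$. Step 3
therefore goes through with $\theta$ in place of $\mathbf 1_E$ and
$\int\theta\,dV$ in place of $|E|$.

\subsection{Other mollifiers}
Condition (ii) may be stated with any smooth kernels $\chi_\e\ge0$ of
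integral $1$ supported in $B_\e$, not necessarily dilates of one function.
The proof of (iii)$\Rightarrow$(ii) is unchanged. Conversely, (ii) and
Lemma~\ref{lem:det} give $\Delta_H(u*\chi_\e)\ge f^{1/n}*\chi_\e$, and (iii)
follows as $\e\to0$.

\subsection{The mixed inequality}
As in \cite{GLZ}, the theorem implies Ko\l odziej's inequality. That
inequality is thus also independent of the Dirichlet problem.

\begin{corollary}
Let $u_1,\dots,u_n$ be locally bounded psh functions with
$(dd^cu_j)^n\ge f_j\,dV$, where $0\le f_j\in L^1_{\rm loc}$. Then
$dd^cu_1\wedge\dots\wedge dd^cu_n\ge(f_1\cdots f_n)^{1/n}\,dV$.
\end{corollary}

\begin{proof}
For smooth functions this is G\aa rding's pointwise inequality for
semipositive Hermitian matrices \cite{Gar}. Together with (ii), it gives
\[
 dd^c(u_1*\chi_\e)\wedge\dots\wedge dd^c(u_n*\chi_\e)
 \ge\prod_{j=1}^n\bigl(f_j^{1/n}*\chi_\e\bigr)\,dV .
\]
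As $\e\to0$, the left side tends weakly to
$dd^cu_1\wedge\dots\wedge dd^cu_n$. Each factor on the right converges in
$L^n_{\rm loc}$, so by H\"older's inequality the product tends to
$(f_1\cdots f_n)^{1/n}$ in $L^1_{\rm loc}$.
\end{proof}

\end{document}
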